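\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\Var}{\mathop{\mathbf{Var}}\nolimits}
\newcommand{\Prob}{\mathop{\mathbf{Pr}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\bool}{\{0,1\}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Unif}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\KNAPSACK}{\textsc{Knapsack}}
\newcommand{\ProdDtv}{\textsc{DtvProduct}}
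\newcommand{\ProdDtvUnif}{\textsc{DtvProductUnif}}
\newcommand{\BayesDtv}{\textsc{DtvBayesNet}}

\allowdisplaybreaks

\title{\bf On Approximating Total Variation Distance\\ in Deterministic Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The total variation distance (TV distance) between two product distributions over $\bool^n$ is hard to compute exactly, but it can be approximated to relative error $\eps$ in polynomial time.
The fastest known algorithms take time $O(n/\eps^2)$ with randomness and, up to a logarithmic factor, $O(n^2/\eps)$ without it.
We prove the following.
\begin{enumerate}
\item
For every fixed $\gamma>0$, there is a deterministic algorithm with running time $O(n\,\mathrm{polylog}(1/\eps)+\eps^{-1/2-\gamma})$.
This improves on both bounds.
The method extends to larger alphabets and to Bayes nets of small treewidth.
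\item
Exact computation is $\sharpP$-hard even when one of the two distributions is uniform.
Under the Exponential Time Hypothesis, some fixed power of $1/\eps$ is needed in the running time of any fully polynomial-time approximation scheme for this case.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Probabilistic models with few parameters routinely describe distributions over exponentially large domains.
To compare two such models, one would like to know how well a single sample can tell them apart.
For distributions $P$ and $Q$ over a finite domain $\mathcal{D}$, this is measured by the \emph{total variation (TV) distance}
\[
\dtv(P,Q)=\frac12\sum_{x\in\mathcal{D}}|P(x)-Q(x)|
=\sum_{x\in\mathcal{D}}\max(0,P(x)-Q(x))
=1-\sum_{x\in\mathcal{D}}\min(P(x),Q(x)).
\]

Bhattacharyya, Gayen, Meel, Myrisiotis, Pavan, and Vinodchandran~\cite{BGM23} showed that computing this quantity is $\sharpP$-complete already for product distributions over $\bool^n$.
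They also gave a deterministic fully polynomial-time approximation scheme (FPTAS) for the case where $Q$ is uniform or has a constant number of distinct marginals.
The restriction on $Q$ has since been removed, and two incomparable algorithms are now the fastest.
The deterministic algorithm of Feng, Liu, and Liu~\cite{FLL24} is roughly quadratic in $n$ and linear in $1/\eps$.
The randomized algorithm of Anand, Benford, and Guo~\cite{ABG26} is linear in $n$ and quadratic in $1/\eps$.
Both spend a power of $1/\eps$ on every coordinate.
This suggests the following question.
\begin{quote}
Can the TV distance between product distributions be approximated in linear time without randomness, and must the cost of accuracy be multiplied by the dimension?
\end{quote}
We show that randomness is not needed, and that the two costs can be added, up to a polylogarithmic factor in $1/\eps$.
Moreover, the cost of accuracy is only about $1/\sqrt{\eps}$.

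\subsection{Our Contributions}

Running times count operations on real numbers; the model is described in Section~\ref{sec:preliminaries}.
\begin{enumerate}
\item
{\bf For every fixed $\gamma>0$, we give a deterministic algorithm that approximates the TV distance between any two product distributions over $\bool^n$ to relative error $\eps$ in time $O(n\,\mathrm{polylog}(1/\eps)+\eps^{-1/2-\gamma})$ (Theorem~\ref{thm:main}).}
This is our main result, and Table~\ref{tab:comparison} compares it with earlier work.
Another choice of parameters gives time $(n+\eps^{-1/2})\cdot\eps^{-o(1)}$.
For example, relative error $1/n^2$ now takes time $n^{1+o(1)}$, whereas the earlier bounds are at least $n^4$.
The same bounds hold over every fixed alphabet.
Over an alphabet of arbitrary size $q$, the time is $O(qn\,\mathrm{polylog}(1/\eps)+n\eps^{-1/2-\gamma})$.
\item
{\bf We give an FPTAS for the TV distance between Bayes nets of treewidth $O(\log n)$ over a fixed alphabet (Theorem~\ref{thm:bayes}).}
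A randomized scheme was known for such nets~\cite{BGM24}.
For Markov chains, our running time is linear in $n$ up to a polylogarithmic factor in $1/\dtv(P,Q)$, while that of~\cite{FLL24} is quadratic in $n$.
\item
{\bf We show that exact computation is $\sharpP$-hard even when $Q$ is uniform (Theorem~\ref{thm:hardness}).}
The reduction of~\cite{BGM23} uses three distinct marginals in $Q$.
Our reduction also shows that, under the Exponential Time Hypothesis, the exponent of $1/\eps$ cannot be made arbitrarily small.
We do not know whether $1/2$ is the best exponent.
\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Reference & Distribution $Q$ & Type & Time\\
\hline
\cite{BGM23} & $O(1)$ distinct marginals & deterministic & polynomial\\
\cite{FGJW23} & any product & randomized & $O(n^2\eps^{-2})$\\
\cite{FLL24} & any product & deterministic & $O\big(n^2\eps^{-1}\log\frac{n}{\eps\,\dtv(P,Q)}\big)$\\
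\cite{ABG26} & any product & randomized & $O(n\eps^{-2})$\\
Theorem~\ref{thm:main} & any product & deterministic & $O(n\,\mathrm{polylog}(1/\eps)+\eps^{-1/2-\gamma})$\\
\hline
\end{tabular}
\caption{Relative approximation over $\bool^n$. The randomized bounds are for constant failure probability.}
\label{tab:comparison}
\end{table}

\subsection{Organization}

Section~\ref{sec:preliminaries} fixes the notation and the tools, and Section~\ref{sec:relatedwork} reviews earlier work.
The hardness result is in Section~\ref{sec:hardness} and the algorithms are in Section~\ref{sec:algorithms}; these two sections are independent.
Section~\ref{sec:conclusion} lists open questions.
Appendix~\ref{sec:appendix} proves Lemma~\ref{lem:nufft}.

\section{Preliminaries}
\label{sec:preliminaries}

We write $[n]=\{1,\dots,n\}$, $\log$ for the binary logarithm, $\ln$ for the natural logarithm, $\iu$ for the imaginary unit, and $\Unif$ for the uniform distribution.
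All random variables have finite support.
The \emph{characteristic function} of a real random variable $Y$ is $\varphi_Y(t):=\E e^{\iu tY}$.
The Fourier transform of a function $G$ is $\widehat G(t):=\int G(y)e^{-\iu ty}\,dy$.

In the problem $\ProdDtv$ we are given the marginals of $P=\bigotimes_{i=1}^nP_i$ and $Q=\bigotimes_{i=1}^nQ_i$ over $[q]^n$, where $q\ge2$, and must compute $\dtv(P,Q)$.
The problem $\ProdDtvUnif$ is the case where the domain is $\bool^n$ and $Q=\Unif$.
In $\BayesDtv$, each of $P$ and $Q$ is a \emph{Bayes net}, that is, a product of $n$ conditional probability tables, one for each node of a directed acyclic graph given its parents.
The \emph{moral graph} of a Bayes net joins two variables if they occur in a common table.
Input probabilities are rational.

A \emph{$(1+\eps)$-relative approximation} of $\Delta\ge0$ is a number in $[\Delta/(1+\eps),(1+\eps)\Delta]$.
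An \emph{FPTAS} computes one deterministically in time polynomial in the input length and $1/\eps$.
Since $\eps$ can be scaled down by a constant, it is enough to achieve additive error $O(\eps\Delta)$ when $\eps$ is a sufficiently small power of two.

As in~\cite{ABG26}, arithmetic operations and comparisons on reals have unit cost.
As in~\cite{LY26}, so do the elementary functions $\sqrt{\cdot}$, $\exp$, $\ln$, $\sin$, and $\cos$.
We also round reals to integers, but only reals of magnitude $\mathrm{poly}(1/\eps)$.
The stated running times are not bit complexities.
Polynomial time on a Turing machine is addressed at the end of Section~\ref{sec:bayes}.

We use three classical facts.
\begin{itemize}
\item
\emph{Poisson summation.} For a Schwartz function $G$, a period $R>0$, and a real $y$,
\[
\sum_{k\in\Z}G(y-kR)=\frac1R\sum_{j\in\Z}\widehat G(2\pi j/R)\,e^{2\pi\iu jy/R}.
\]
\item
\emph{Chebyshev's bound.} For $B\ge2$, the interval $(B,2B]$ contains $\Omega(B/\log B)$ primes.
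\item
\emph{The Marcinkiewicz--Zygmund inequality}~\cite[Chapter~3, Section~8]{Gut13}.
There is an absolute constant $C$ such that independent mean-zero variables $X_i$ satisfy $\E(\sum_iX_i^2)^{1/2}\le C\,\E|\sum_iX_i|$.
\end{itemize}

We also need a form of the nonuniform fast Fourier transform.

\begin{lemma}[Following~\cite{AD96}; proof in Appendix~\ref{sec:appendix}]
\label{lem:nufft}
Let $f(t)=\sum_{a=1}^Nc_ae^{\iu tx_a}$, with $c_a$ complex and $x_a$ real.
Let $J\ge1$ and $D\ge2$ be integers, and let $t_j=t_0+j\theta$ lie in $[-T,T]$ for all integers $|j|\le J$.
In time $O(D(N+J\log(2J)))$, one can compute all of the values $f(t_j)$, each with error at most
\[
\frac{T^2}{D!}\sum_{a=1}^N|c_a|x_a^2.
\]
\end{lemma}

Our starting point is the following standard way of writing the TV distance.

\begin{lemma}
\label{lem:identity}
Let $\Delta:=\dtv(P,Q)$ and $\rho:=\sum_x\sqrt{P(x)Q(x)}$.
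If $\rho=0$, then $\Delta=1$.
Otherwise, draw $x$ with probability $\sqrt{P(x)Q(x)}/\rho$ and let $Z:=\frac12\ln(P(x)/Q(x))$.
Then
\[
\Delta=1-\rho\,\E e^{-|Z|},\qquad \rho\,\E|Z|\le\Delta,\qquad \Delta^2/2\le1-\rho\le\Delta .
\]
If $P$ and $Q$ are product distributions over $[q]^n$, then $Z$ is a sum of $n$ independent variables with at most $q$ values each.
Their laws and $\rho$ can be computed in time $O(qn)$.
\end{lemma}

\begin{proof}
If $\rho=0$, then the supports are disjoint.
On the common support we have $\min(P,Q)=\sqrt{PQ}\,e^{-|Z|}$ and $\frac12|P-Q|=\sqrt{PQ}\sinh|Z|\ge\sqrt{PQ}\,|Z|$.
Summing gives the first two assertions and $1-\rho\le\Delta$.
Cauchy--Schwarz, applied to $|P-Q|=|\sqrt P-\sqrt Q|(\sqrt P+\sqrt Q)$, gives $\Delta^2\le1-\rho^2\le2(1-\rho)$.
For product distributions, $\rho$ and the law of $x$ factor over the coordinates, and $Z=\sum_i\frac12\ln(P_i(x_i)/Q_i(x_i))$.
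\end{proof}

\section{Related Work}
\label{sec:relatedwork}

The approximation schemes of~\cite{BGM23} reduce the problem to $\#\KNAPSACK$; the hardness result of that paper also appears in~\cite{BGM25}.
Feng, Guo, Jerrum, and Wang~\cite{FGJW23} gave the first randomized scheme for all product distributions, using a coupling.
Feng, Liu, and Liu~\cite{FLL24} obtained an FPTAS by sparsifying the distribution of the likelihood ratio.
With $\Delta=\dtv(P,Q)$, it takes time $O(qn^2\eps^{-1}\log q\log\frac{n}{\eps\Delta})$ over $[q]^n$, and a factor $q$ more for Markov chains.
Anand, Benford, and Guo~\cite{ABG26} used filtered Monte Carlo to reach time $O(qn\eps^{-2})$, and proved that $\Omega(qn)$ time is necessary.
They also give a variant with time $O(qn\log q+n\eps^{-2}\log q)$.
For very large alphabets, that variant can be faster than ours by a polylogarithmic factor in $1/\eps$.
Formulas that determine the distance up to a constant factor are given in~\cite{AKVZ26,Smi26}.

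Beyond product distributions, relative approximation is $\mathsf{NP}$-hard for general Bayes nets~\cite{BGM23}, and it has a randomized scheme when probabilistic inference is tractable~\cite{BGM24}.
Mixtures of product distributions have randomized schemes~\cite{FFYZ26,BCFM26}.
Fu~\cite{Fu26} gave deterministic schemes for mixtures of a constant number of product distributions or Markov chains, and for latent-tree Ising models.

Fourier methods have been applied to likelihood ratios before.
They are common in privacy accounting~\cite{KJH20,ZDW22}.
Closest to our approach is the work of Li and Yang~\cite{LY26} on spin systems.
They recover the TV distance from $O(n/\eps)$ equally spaced values of a characteristic function.
To evaluate it, they show that either it is negligible or few of the phases are large, and our Lemma~\ref{lem:evaluate} uses a dichotomy of the same kind.
We choose the frequencies adaptively, and for product distributions we need only $\eps^{-1/2-o(1)}$ of them, whatever the value of $n$.

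We borrow three further ideas.
Building a modulus greedily from small primes is due to Chan and Lewenstein~\cite{CL15}; see also~\cite{FKP24}.
The scale $\kappa_0$ in Lemma~\ref{lem:normalize} is a form of Klass's $K$-function~\cite{Kla80}, and a similar scale is applied to TV distance in~\cite{AKVZ26}.
The recovery of a product from power sums in Lemma~\ref{lem:evaluate} is the Plemelj--Smithies expansion of a regularized determinant~\cite{Sim77}.
Jin and Wu~\cite{JW19} use a related logarithmic expansion for Subset Sum.

\section{The Hardness of Computing the Distance to Uniform}
\label{sec:hardness}

The Exponential Time Hypothesis (ETH), together with the sparsification lemma~\cite{IPZ01}, gives a constant $c_0>0$ such that no deterministic algorithm solves 3-SAT with $v$ variables and $m$ clauses in time $O(2^{c_0(v+m)})$.

\begin{theorem}
\label{thm:hardness}
$\ProdDtvUnif$ is $\sharpP$-hard under polynomial-time Turing reductions.
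If ETH holds, then there is a $c>0$ such that no deterministic Turing machine computes a $(1+\eps)$-relative approximation for it in time $\mathrm{poly}(\ell)\cdot\eps^{-c}$, where $\ell$ is the input length.
\end{theorem}

\paragraph{Proof overview:}
As in~\cite{BGM23}, we obtain a count from the difference of two distances.
Here $Q$ cannot be changed, so a threshold is encoded in two extra coordinates of $P$.
We reduce from the $\sharpP$-complete problem $\#\KNAPSACK$, which asks for the number of $x\in\bool^n$ with $w\cdot x\le b$, given positive integers $w_1,\dots,w_n$ and an integer $b$.

\paragraph{Detailed proof:}
Let $W:=\sum_iw_i$.
We may assume that $0\le b<W$, and it suffices to compute $N:=|\{x:w\cdot x>b\}|$.
Put $D:=4W^2$, $a_i:=1+w_i/D$, and $a(x):=\prod_ia_i^{x_i}$.
For $y:=w\cdot x/D\le1/4$ we have $1+y\le a(x)\le e^y\le1+y+y^2$, and so
\begin{equation}
\label{eq:gap}
1+\frac{w\cdot x}{D}\le a(x)\le1+\frac{w\cdot x+1/4}{D}\le2.
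\end{equation}
Let $G(\tau):=\sum_x\max(0,a(x)-\tau)$, $\tau_1:=1+(b+1/3)/D$, and $\tau_2:=1+(b+2/3)/D$.
By~\eqref{eq:gap}, $a(x)<\tau_1$ if $w\cdot x\le b$, and $a(x)>\tau_2$ otherwise.
Hence
\begin{equation}
\label{eq:count}
N=3D\,(G(\tau_1)-G(\tau_2)).
\end{equation}

Let $A:=\prod_i(1+a_i)=\sum_xa(x)\le2^{n+1}$.
For $\tau\in[1,2]$, put $s:=A/(2^{n+2}\tau)\le1/2$ and
\[
P_\tau:=\bigotimes_{i=1}^n\Bern\Big(\frac{a_i}{1+a_i}\Big)\otimes\Bern(1)\otimes\Bern(s).
\]
Then $P_\tau(x,1,1)=a(x)/(2^{n+2}\tau)$ and $P_\tau(x,1,0)=(1-s)a(x)/A\ge2^{-n-2}$.
All other points have probability zero.
Summing $\max(0,P_\tau-\Unif)$ gives
\[
\dtv(P_\tau,\Unif)=\frac{G(\tau)}{2^{n+2}\tau}+(1-s)-\frac14 .
\]
By~\eqref{eq:count}, the distances for $\tau_1$ and $\tau_2$ determine $N$.
This proves $\sharpP$-hardness.

If both distances are known within $\eps$, then $N$ is known within $192\cdot2^nW^2\eps$.
So $\eps=2^{-n-9}W^{-2}$ determines $N$ exactly.
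The counts for $b$ and $b-1$ decide Subset Sum with target $b$.
The textbook reduction from 3-SAT to Subset Sum has $n=O(v+m)$ and $W=2^{O(v+m)}$.
An algorithm with time $\mathrm{poly}(\ell)\cdot\eps^{-c}$ would therefore solve 3-SAT in time $2^{O(c(v+m))}\mathrm{poly}(v+m)$.
For small enough $c$, this contradicts ETH.
\qed

\section{Deterministic Approximation Schemes}
\label{sec:algorithms}

We first treat product distributions, and then apply one of the ingredients to Bayes nets.

\subsection{Algorithm for \texorpdfstring{\ProdDtv}{DtvProduct}}
\label{sec:product}

\begin{theorem}
\label{thm:main}
Fix $\gamma>0$.
Given product distributions $P,Q$ over $[q]^n$ and $0<\eps\le1/4$, one can deterministically compute a $(1+\eps)$-relative approximation of $\dtv(P,Q)$ within each of the following time bounds.
\begin{itemize}
\item[$(a)$]
For fixed $q$: $O\big(n\log^{c}(1/\eps)+\eps^{-1/2-\gamma}\big)$, where $c$ depends only on $\gamma$ and $q$.
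\item[$(b)$]
For fixed $q$: $(n+\eps^{-1/2})\cdot2^{O(\sqrt{\log(1/\eps)\log\log(1/\eps)})}$.
\item[$(c)$]
For arbitrary $q$: $O\big(qn\log^{c}(1/\eps)+n\eps^{-1/2-\gamma}\big)$, where $c$ depends only on $\gamma$.
\end{itemize}
\end{theorem}

\paragraph{Proof overview:}
By Lemma~\ref{lem:identity}, it is enough to compute $\E e^{-|Z|}$ within $O(\eps\,\E|Z|)$.
There are three ingredients.

The first recovers $\E e^{-|Y|}$, for an arbitrary variable $Y$, from about $\eps^{-1/2}$ values of $\varphi_Y$ (Lemma~\ref{lem:quadrature}).
We write $e^{-|y|}$ as a sum of nonnegative bumps, one for each dyadic width $h$.
If a bump is repeated with period $mh$, then its expectation is determined by about $m$ values of $\varphi_Y$.
The error is the contribution of the extra copies.
These lie far from the origin, so Markov's inequality saves a factor $m$.
They also cover only a $1/m$ fraction of the line, so a good choice of $m$ saves about another factor $m$.
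We find a good $m$ one prime factor at a time, guided by a potential that captures both savings and can itself be computed from $\varphi_Y$.

The second ingredient evaluates $\varphi_Y$ on an arithmetic progression of length $J$ in time about $n+J$, when $Y$ is a sum of $n$ independent variables (Lemma~\ref{lem:evaluate}).
The third replaces $Z$ by a variable whose scale is polynomially related to $\eps$ (Lemma~\ref{lem:normalize}).
Because of it, neither $\log n$ nor $\log(1/\dtv(P,Q))$ appears in the running time.

\paragraph{Detailed proof:}
In what follows, $L$ is a sufficiently large integer and $\delta:=2^{-L}$.

\begin{definition}
A \emph{query of length $J$} to a random variable $Y$ is a progression $t_j=t_0+j\theta$, indexed by the integers $|j|\le J$, that is contained in $[-\delta^{-2},\delta^{-2}]$.
An \emph{answer} gives every $\varphi_Y(t_j)$ with error at most $\delta^6$.
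\end{definition}

\begin{lemma}
\label{lem:quadrature}
Let $\delta\le\eps\le1/4$, and let $B$ be an integer with $L^3\le B\le2^L$.
There is a deterministic algorithm that, for every real random variable $Y$, computes $\E e^{-|Y|}$ within $O(\eps\,\E|Y|+\delta)$.
Its only access to $Y$ is through $O(BL^3)$ adaptive queries, each of length at most
\begin{equation}
\label{eq:J}
J=B\,\eps^{-1/2}\,L^{O(1+\log(1/\eps)/\log B)},
\end{equation}
and it uses $O(BL^3J)$ additional time.
All implied constants are absolute, and $J\le\delta^{-O(1)}$.
\end{lemma}

\begin{proof}
Put $\sigma:=\E|Y|+\delta$; this number is used only in the analysis.
We start from the classical identity
\begin{equation}
\label{eq:mixture}
e^{-|y|}=\int_0^\infty\frac{1}{\sqrt{\pi s}}\,e^{-s-y^2/(4s)}\,ds .
\end{equation}
Let $K_h(y)$ be the part of this integral over $h^2/4\le s\le h^2$.
It is a Schwartz function, and
\begin{gather}
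0\le K_h(y)\le h\,e^{-y^2/(4h^2)},
\label{eq:K}\\
0\le\widehat K_h(t)=2\int_{h^2/4}^{h^2}e^{-s(1+t^2)}\,ds\le2h^2e^{-h^2t^2/4}.
\label{eq:Khat}
\end{gather}
The last integral has a closed form, so $\widehat K_h(t)$ can be evaluated in constant time.

Let $h$ range over $2^{-L},2^{-L+1},\dots,2^L$.
The sum of these $K_h$ is the part of~\eqref{eq:mixture} over $\delta^2/4\le s\le\delta^{-2}$.
Each of the two omitted ranges contributes at most $\delta$.
It therefore suffices to compute $\E K_h(Y)$ within $O(\eps\sigma/L)$ for each of these $2L+1$ values of $h$.
Fix one of them, and define
\[
\alpha_k:=\E K_h(Y-kh)\ge0\qquad(k\in\Z).
\]
Our goal is to estimate $\alpha_0$.

\begin{claim}
\label{clm:moment}
We have $\sum_{|k|\ge L}|k|\,\alpha_k=O(\sigma)$.
\end{claim}

\begin{proof}
Fix a value $y$ of $Y$.
By~\eqref{eq:K}, $|k|K_h(y-kh)\le|k|h\,e^{-(k-y/h)^2/4}$.
The terms with $|k|h\le2|y|$ sum to at most $2|y|\sum_ke^{-(k-y/h)^2/4}\le2|y|(1+2\sqrt\pi)$.
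The other terms have $|k-y/h|\ge|k|/2$, so those with $|k|\ge L$ sum to at most
\[
h\sum_{|k|\ge L}|k|e^{-k^2/16}=O\big(2^Le^{-L^2/32}\big)=O(\delta).
\]
Taking the expectation over $y$ proves the claim.
\end{proof}

We would like to use the moment in Claim~\ref{clm:moment}, restricted to the multiples of $m$, as a potential.
To make it computable, we replace $|k|$ by the short trigonometric sum
\[
\omega(k):=\sum_{l=0}^{2L}2^l\big(1-\cos(k/2^l)\big).
\]

\begin{claim}
\label{clm:omega}
For every integer $k$ we have $0\le\omega(k)\le\min(5|k|,4\delta^{-2})$.
If $|k|\le\delta^{-2}$, then $\omega(k)\ge|k|/5$.
\end{claim}

\begin{proof}
Since $\omega(0)=0$, assume $k\ne0$.
The $l$-th term lies between $0$ and $\min(2^{l+1},k^2/2^{l+1})$.
So the whole sum is at most $4\delta^{-2}$, the terms with $2^l\le|k|$ sum to at most $4|k|$, and the others sum to at most $|k|$.
If $|k|\le\delta^{-2}$, then some $l\le2L$ has $1\le|k|/2^l<2$.
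This term is at least $(|k|/2)(1-\cos1)\ge|k|/5$.
\end{proof}

For an integer $m\ge1$ and $\beta\in[0,1]$, define
\[
A(m,\beta):=\sum_{k\in m\Z}\alpha_ke^{\iu\beta k},\qquad
\Phi(m):=\sum_{k\in m\Z}\omega(k)\,\alpha_k .
\]

\begin{claim}
\label{clm:compute}
One query of length $mL$ determines $A(m,\beta)$ within $O(\delta^5)$, and $O(L)$ such queries determine $\Phi(m)$ within $O(\delta^3)$.
The additional time is $O(mL)$ per query.
\end{claim}

\begin{proof}
Apply Poisson summation to $K_h(y)e^{-\iu\beta y/h}$ with period $mh$, multiply by $e^{\iu\beta y/h}$, and take the expectation at $y=Y$.
This gives
\[
A(m,\beta)=\sum_{j\in\Z}\lambda_j\,\varphi_Y(t_j),\qquad
t_j:=\frac{\beta+2\pi j/m}{h},\qquad
\lambda_j:=\frac{\widehat K_h(t_j)}{mh}.
\]
For $|j|\le mL$ we have $|t_j|\le(1+2\pi L)2^L\le\delta^{-2}$, so these points form a query.

By~\eqref{eq:Khat}, $0\le\lambda_j\le(2h/m)e^{-(\beta+2\pi j/m)^2/4}$.
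Comparison with an integral gives $\sum_j\lambda_j\le(2h/m)(1+m/\sqrt\pi)\le4h$.
For $|j|>mL$ we have $|\beta+2\pi j/m|\ge2|j|/m$, and hence
\[
\sum_{|j|>mL}\lambda_j\le4h\int_L^\infty e^{-x^2}dx\le4he^{-L^2}.
\]
We keep the terms with $|j|\le mL$ and use the answer in place of $\varphi_Y$.
Since $|\varphi_Y|\le1$ and $h\le1/\delta$, the error is at most $4h(\delta^6+e^{-L^2})=O(\delta^5)$.
Finally,
\[
\Phi(m)=\sum_{l=0}^{2L}2^l\,\re\big(A(m,0)-A(m,2^{-l})\big),
\]
and the coefficients $2^l$ sum to less than $2\delta^{-2}$.
\end{proof}

\begin{claim}
\label{clm:potential}
There is an absolute constant $C\ge1$ such that the following hold with $\Lambda:=CL^2$.
\begin{itemize}
\item[$(i)$] $\Phi(L)=O(\sigma)$.
\item[$(ii)$] For every $m$, $\;0\le A(m,0)-\alpha_0\le5\Phi(m)/m+O(\sigma\delta^2)$.
\item[$(iii)$] For every $m$, some prime $p\in(B,2B]$ satisfies $\Phi(mp)\le(\Lambda/B)\,\Phi(m)+O(\sigma\delta^2)$.
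\end{itemize}
\end{claim}

\begin{proof}
Part $(i)$ follows from Claim~\ref{clm:moment} and $\omega(k)\le5|k|$.

For $(ii)$, the difference is the sum of $\alpha_k$ over the nonzero multiples $k$ of $m$.
Those with $|k|\le\delta^{-2}$ have $\omega(k)\ge m/5$, and so contribute at most $5\Phi(m)/m$.
The rest contribute $O(\sigma\delta^2)$ by Claim~\ref{clm:moment}.

For $(iii)$, Claims~\ref{clm:moment} and~\ref{clm:omega} show that the terms with $|k|>\delta^{-4}$ contribute at most $4\delta^{-2}\cdot O(\sigma\delta^4)$ to $\Phi(mp)$, for every $p$.
The term $k=0$ vanishes.
A nonzero $k\in m\Z$ with $|k|\le\delta^{-4}=2^{4L}$ has at most $4L$ prime divisors, so it lies in $mp\Z$ for at most $4L$ primes $p$.
Since $\log B\le L$, the interval $(B,2B]$ contains $\Omega(B/L)$ primes.
The average of $\Phi(mp)$ over these primes is thus at most $O(L^2/B)\,\Phi(m)+O(\sigma\delta^2)$.
\end{proof}

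We can now describe the algorithm for the width $h$.
Let $r$ be the least integer with $(B^2/\Lambda)^r\ge L/\eps$.
\begin{enumerate}
\item Set $m_0:=L$.
\item For $s=0,\dots,r-1$, estimate $\Phi(m_sp)$ for all primes $p\in(B,2B]$ by Claim~\ref{clm:compute}.
Set $m_{s+1}:=m_sp$ for a prime $p$ with the smallest estimate.
\item Return the real part of the estimate of $A(m_r,0)$ from Claim~\ref{clm:compute}.
\end{enumerate}

Since $\delta^3\le\sigma\delta^2$, Claims~\ref{clm:compute} and~\ref{clm:potential}$(iii)$ give $\Phi(m_{s+1})\le(\Lambda/B)\Phi(m_s)+O(\sigma\delta^2)$.
As $B\ge L^3$ and $L$ is large, we have $\Lambda/B\le1/2$.
Together with Claim~\ref{clm:potential}$(i)$, this yields
\[
\Phi(m_r)=O\big(\sigma(\Lambda/B)^r+\sigma\delta^2\big).
\]
Also $m_r\ge B^r$.
By Claim~\ref{clm:potential}$(ii)$, the returned value differs from $\alpha_0$ by
\[
O\big(\sigma(\Lambda/B^2)^r+\sigma\delta^2\big)=O(\eps\sigma/L),
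\]
where we used $\delta\le\eps$ and $\delta\le1/L$.
This proves correctness.

It remains to bound the cost.
Since $B^2/\Lambda\ge B\ge L$, we have $r\le2+\log(1/\eps)/\log B=O(L)$.
There are $O(L)$ widths, $r$ rounds for each, at most $B$ primes per round, and $O(L)$ queries per prime.
This makes $O(BL^3)$ queries.
The primes are listed once by a sieve, in time $O(BL)$.
By the minimality of $r$, we have $B^r\le B\Lambda^{r/2}\sqrt{L/\eps}$.
So every query has length at most
\[
L^2(2B)^r\le L^{5/2}\,B\,\eps^{-1/2}\,(4\Lambda)^{r/2},
\]
which gives~\eqref{eq:J}.
This is at most $\delta^{-O(1)}$ because $L^3\le B\le1/\delta$ and $\eps\ge\delta$.
\end{proof}

Next we show how to answer queries to a sum of independent variables.

\begin{lemma}
\label{lem:evaluate}
Let $Y=y_0+\sum_{i=1}^nY_i$, where $y_0$ is a given constant and the $Y_i$ are explicitly given independent variables with at most $q$ values each.
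Assume that $|Y_i|\le1/\delta$ for all $i$ and that $\Var Y\le1/\delta$.
Then a query of length $J\le\delta^{-O(1)}$ can be answered in time $O(qnL+nJL^2)$.
If $q$ is fixed, it can be answered in time $O(nL^{q+1}+JL^3)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:nufft} with $T=\delta^{-2}$ throughout.
The bound on $|Y_i|$ ensures that the numbers rounded in that lemma have magnitude $\delta^{-O(1)}$.

\subparagraph{Case A: arbitrary $q$.}
Write $\varphi_Y(t)=e^{\iu t\E Y}\prod_i\E e^{\iu t(Y_i-\E Y_i)}$.
Lemma~\ref{lem:nufft} evaluates the $i$-th factor at all points of the query with error $\eta_i\le\delta^{-4}\Var(Y_i)/D!$.
For a suitable $D=O(L)$ we have $\sum_i\eta_i\le\delta^6/2$.
The exact factors have modulus at most $1$, so the product of the estimates has error at most $\prod_i(1+\eta_i)-1\le\delta^6$.
The time is $O(nL(q+JL))$.

\subparagraph{Case B: fixed $q$.}
Let $W_i$ be $Y_i$ minus a most likely value of $Y_i$.
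Then $\Prob[W_i=0]\ge1/q$, and $Y=y_1+\sum_iW_i$ for a known constant $y_1$.
Define
\[
u_i(t):=1-\E e^{\iu tW_i},\qquad s_k(t):=\sum_{i=1}^nu_i(t)^k,
\]
so that $\varphi_Y(t)=e^{\iu ty_1}\prod_i(1-u_i(t))$.

If a complex random variable $\xi$ vanishes with probability at least $1/q$, then Cauchy--Schwarz gives $|\E\xi|^2\le(1-1/q)\E|\xi|^2$.
Equivalently,
\begin{equation}
\label{eq:variance}
\E|\xi|^2\le q\,\E|\xi-\E\xi|^2 .
\end{equation}
Taking $\xi=W_i$ shows that $\sum_i\E W_i^2\le q/\delta$.
For $\xi=1-e^{\iu tW_i}$ we have $\E\xi=u_i$, $\E|\xi|^2=2\re u_i$, and $\E|\xi-\E\xi|^2=1-|1-u_i|^2$.
Thus $|u_i|^2\le2\re u_i$, and~\eqref{eq:variance} gives $|1-u_i|^2\le1-(2/q)\re u_i$.
It follows that
\begin{equation}
\label{eq:dichotomy}
\sum_i|u_i(t)|^2\le2\re s_1(t),\qquad |\varphi_Y(t)|\le e^{-\re s_1(t)/q}.
\end{equation}
Set
\[
S:=8qL,\qquad M:=6S+8L,\qquad \eta:=\frac{\delta^8e^{-S}}{4M^2}.
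\]
Note that $M=O(L)$ and $\log(1/\eta)=O(L)$.

\begin{claim}
\label{clm:powersums}
In time $O(nL^{q+1}+JL^3)$, one can compute $s_k(t)$ within $\eta$ for all $1\le k\le M$ and all points $t$ of the query.
\end{claim}

\begin{proof}
We have $u_i(t)=\sum_wd_we^{\iu tw}$, where $w$ ranges over the values of $W_i$ (which include $0$), $\sum_w|d_w|\le2$, and $\sum_w|d_w|w^2=\E W_i^2$.
By the multinomial theorem, $u_i(t)^k$ is a sum $\sum_ac_ae^{\iu tx_a}$ of at most $(k+1)^{q-1}$ terms.
Each term is computed in constant time from tables of powers and factorials.
Since $(w_1+\dots+w_k)^2\le k(w_1^2+\dots+w_k^2)$,
\[
\sum_a|c_a|x_a^2=\sum_{w_1,\dots,w_k}|d_{w_1}\cdots d_{w_k}|\,(w_1+\dots+w_k)^2\le k^22^{k-1}\,\E W_i^2 .
\]
So $s_k$ is an exponential sum with $O(nL^{q-1})$ terms, and Lemma~\ref{lem:nufft} evaluates it with error at most $qM^22^M\delta^{-5}/D!$.
This is at most $\eta$ for a suitable $D=O(L)$.
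Each of the $M$ values of $k$ costs time $O(L(nL^{q-1}+JL))$.
\end{proof}

\begin{claim}
\label{clm:product}
Fix $t$.
From numbers $\tilde s_1,\dots,\tilde s_M$ with $|\tilde s_k-s_k(t)|\le\eta$, one can compute $\varphi_Y(t)$ within $\delta^6$ in time $O(L^2)$.
\end{claim}

\begin{proof}
We omit the argument $t$.
If $\re\tilde s_1>7qL$, then $\re s_1\ge6qL$.
In this case~\eqref{eq:dichotomy} gives $|\varphi_Y|\le\delta^6$, and we answer $0$.

Otherwise $0\le\re s_1\le S$, and so $\sum_i|u_i|^2\le2S$.
Consider the entire function
\[
f(\zeta):=\prod_{i=1}^n(1-\zeta u_i)e^{\zeta u_i}=\sum_{k\ge0}f_k\zeta^k,
\]
which satisfies $\varphi_Y=e^{\iu ty_1}e^{-s_1}f(1)$.
For every complex $z$ we have $|1-z|^2=1-2\re z+|z|^2\le e^{-2\re z+|z|^2}$, and hence $|(1-z)e^z|\le e^{|z|^2/2}$.
Therefore $|f(\zeta)|\le e^{S|\zeta|^2}$.
Cauchy's estimate on the circle $|\zeta|=2$ gives $|f_k|\le e^{4S}2^{-k}$.
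As $e^4<2^6$,
\begin{equation}
\label{eq:tail}
\sum_{k>M}|f_k|\le e^{4S}2^{-M}\le\delta^8 .
\end{equation}

Near $\zeta=0$ we have $f(\zeta)=\exp(-\sum_{k\ge2}s_k\zeta^k/k)$.
Define the entire function
\[
\tilde f(\zeta):=f(\zeta)\exp\Big(-\sum_{k=2}^M(\tilde s_k-s_k)\zeta^k/k\Big)=\sum_{k\ge0}\tilde f_k\zeta^k .
\]
Up to order $M$, its Taylor series agrees with that of $\exp(-\sum_{k=2}^M\tilde s_k\zeta^k/k)$.
Differentiating gives
\[
\tilde f_0=1,\qquad\tilde f_1=0,\qquad k\tilde f_k=-\sum_{l=2}^k\tilde s_l\,\tilde f_{k-l}\quad(2\le k\le M).
\]
So we can compute $F:=\sum_{k=0}^M\tilde f_k$ in time $O(M^2)$.

On the unit circle, $|\tilde f-f|\le e^S(e^{M\eta}-1)\le2M\eta e^S$.
By Cauchy's estimate, the same bound holds for each $|\tilde f_k-f_k|$.
With~\eqref{eq:tail}, we get $|F-f(1)|\le2M(M+1)\eta e^S+\delta^8\le2\delta^8$.
We answer $e^{\iu ty_1}e^{-\tilde s_1}F$.
The error is at most
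\[
|e^{-\tilde s_1}|\,|F-f(1)|+|\varphi_Y|\,|e^{s_1-\tilde s_1}-1|\le4\delta^8+2\eta\le\delta^6 .
\qedhere
\]
\end{proof}

Claims~\ref{clm:powersums} and~\ref{clm:product} together complete Case B.
\end{proof}

The last ingredient brings $Z$ into the range of Lemma~\ref{lem:evaluate}.
Let $g(y):=1-e^{-|y|}$.
This function is $1$-Lipschitz, and $0\le g(y)\le|y|$.

\begin{lemma}
\label{lem:normalize}
Let $Z=\sum_{i=1}^nZ_i$, where the $Z_i$ are explicitly given independent variables with at most $q$ values each, and let $0<\eps\le1/4$.
There is an algorithm with running time $O(qn)$ that does one of two things.
Either it computes $\E g(Z)$ within $O(\eps\,\E|Z|)$, or it computes reals $a\ge1$, $b$, $y_0$ and independent variables $Y_1,\dots,Y_n$ with at most $q$ values each, such that $Y:=y_0+\sum_iY_i$ satisfies:
\begin{itemize}
\item[$(i)$] $|Y_i|\le\eps^{-2}$ for all $i$, and $\Var Y\le\eps^{-3}$;
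\item[$(ii)$] $(\E|Y|+\eps^2)/a=O(\E|Z|)$;
\item[$(iii)$] $|\E g(Z)-b-\E g(Y)/a|=O(\eps\,\E|Z|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\mu:=\E Z$ and $X_i:=Z_i-\E Z_i$.
If every $X_i$ is identically zero, we return $g(\mu)$.
Otherwise, the function
\[
\Psi(u):=\sum_{i=1}^n\E\min\Big(\frac{X_i^2}{u^2},\frac{|X_i|}{u}\Big)
\]
decreases continuously and strictly from $\infty$ to $0$ on $(0,\infty)$.
Let $\kappa_0$ solve $\Psi(\kappa_0)=1$, and let $\kappa:=\max(\kappa_0,|\mu|)$.

\begin{claim}
\label{clm:kappa}
We have $\kappa=O(\E|Z|)$, and $\kappa$ can be computed in time $O(qn)$.
\end{claim}

\begin{proof}
Let $R:=(\sum_jX_j^2)^{1/2}$, $R_i:=(\sum_{j\ne i}X_j^2)^{1/2}$, and $\bar R:=\E R$.
Then $R\le|X_i|+R_i$, the variable $R_i$ is independent of $X_i$, and $\E R_i\le\bar R$.
Reading $0/0$ as $0$ and applying Jensen's inequality to $R_i$, we get
\[
\bar R=\sum_i\E\frac{X_i^2}{R}\ge\sum_i\E\frac{X_i^2}{|X_i|+\bar R}\ge\sum_i\E\min\Big(\frac{X_i^2}{2\bar R},\frac{|X_i|}{2}\Big)\ge\bar R\,\Psi(2\bar R).
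\]
Thus $\kappa_0\le2\bar R$.
The Marcinkiewicz--Zygmund inequality gives $\bar R=O(\E|Z-\mu|)$.
Since $|\mu|\le\E|Z|$, the first assertion follows.

To compute $\kappa_0$, keep a list of the nonzero atoms $x$ of the $X_i$ for which $|x|$ has not yet been compared with $\kappa_0$.
Also keep the probability-weighted sum of $x^2$ over the discarded atoms with $|x|\le\kappa_0$, and that of $|x|$ over the other discarded atoms.
In time linear in the length of the list, find the median of $|x|$ on the list and evaluate $\Psi$ there.
Comparing the result with $1$ lets us discard at least half of the list.
The list is empty after total time $O(qn)$, and then $\Psi(\kappa_0)=1$ is an explicit equation of degree at most two in $1/\kappa_0$.
\end{proof}

If $\kappa\ge1/\eps$, we return $0$; the error is at most $1\le\eps\kappa$.
So assume that $\kappa<1/\eps$.
Since $\Psi(\kappa)\le1$,
\begin{equation}
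\label{eq:klass}
\sum_i\E\min(X_i^2,\kappa|X_i|)\le\kappa^2 .
\end{equation}
This implies that $\E|\sum_{i\in I}X_i|\le3\kappa$ for every $I\subseteq[n]$.
Indeed, split each $X_i$ into $X_i\mathbf 1[|X_i|\le\kappa]$ and $X_i\mathbf 1[|X_i|>\kappa]$, and center both parts.
The first parts have total variance at most $\kappa^2$.
The first absolute moments of the centered second parts sum to at most $2\kappa$.

Now split at the larger threshold $\kappa/\eps$.
Let
\[
U_i:=X_i\mathbf 1[|X_i|\le\kappa/\eps],\qquad V_i:=X_i-U_i,\qquad U:=\mu+\sum_iU_i,
\]
so that $Z=U+\sum_iV_i$.
By~\eqref{eq:klass},
\begin{equation}
\label{eq:split}
\sum_i\E|V_i|\le\kappa,\qquad\sum_i\Prob[V_i\ne0]\le\eps,\qquad\sum_i\E U_i^2\le\kappa^2/\eps .
\end{equation}
Writing $U_j=X_j-V_j$, we see that $\E|U|$ and each $\E|U-U_i|$ are at most $|\mu|+3\kappa+\kappa\le5\kappa$.
Also $|\E U|\le2\kappa$, so $\E U^2\le\kappa^2/\eps+4\kappa^2\le2\kappa^2/\eps$.

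The large values contribute almost additively to $g$.
Precisely, we have the pointwise inequality
\[
\Big|g(Z)-g(U)-\sum_jg(V_j)\Big|\le2\sum_i\mathbf 1[V_i\ne0]\Big(|U-U_i|+\sum_{j\ne i}|V_j|\Big).
\]
The left side is zero if all $V_i$ vanish.
If some $V_i\ne0$, then $U_i=0$, and both $|g(Z)-g(V_i)|$ and $g(U)+\sum_{j\ne i}g(V_j)$ are at most $|U-U_i|+\sum_{j\ne i}|V_j|$.
This proves the inequality.
In each term on its right side, the two factors are independent.
So with $b:=\sum_j\E g(V_j)$, we obtain from~\eqref{eq:split} that
\begin{equation}
\label{eq:truncate}
|\E g(Z)-b-\E g(U)|\le12\eps\kappa .
\end{equation}

Finally, let $a:=\max(1,\eps^2/\kappa)$, $y_0:=a\mu$, and $Y_i:=aU_i$, so that $Y=aU$.
Then $\eps^2\le a\kappa\le1/\eps$.
Property $(i)$ follows from $|U_i|\le\kappa/\eps$ and~\eqref{eq:split}.
Property $(ii)$ holds because $(\E|Y|+\eps^2)/a\le6\kappa$.
If $a=1$, then $(iii)$ follows from~\eqref{eq:truncate} and Claim~\ref{clm:kappa}.
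If $a=\eps^2/\kappa>1$, note that $g(U)$ and $g(aU)/a$ both lie in the interval $[\,|U|-aU^2/2,\,|U|\,]$.
Their expectations therefore differ by at most $a\E U^2/2\le\eps\kappa$, and $(iii)$ follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\eps$ is a sufficiently small power of two.
Set $L:=3\log(1/\eps)$, so that $\delta=\eps^3$.
Compute $\rho$, and return $1$ if $\rho=0$.
Otherwise, compute the summands of the variable $Z$ of Lemma~\ref{lem:identity}.
We have
\[
\dtv(P,Q)=1-\rho+\rho\,\E g(Z)\qquad\text{and}\qquad\rho\,\E|Z|\le\dtv(P,Q).
\]
So it suffices to find $\E g(Z)$ within $O(\eps\,\E|Z|)$.

Run the algorithm of Lemma~\ref{lem:normalize}.
If it returns an estimate, we are done.
Otherwise, run the algorithm of Lemma~\ref{lem:quadrature} on $Y$, with a value of $B$ chosen below.
By property $(i)$, its queries can be answered using Lemma~\ref{lem:evaluate}.
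It returns a number $v$ with $|v-\E e^{-|Y|}|=O(\eps(\E|Y|+\eps^2))$.
By properties $(ii)$ and $(iii)$, the number $b+(1-v)/a$ is within $O(\eps\,\E|Z|)$ of $\E g(Z)$.

With $J$ as in~\eqref{eq:J}, the total time is
\[
O\big(BL^3(nL^{q+1}+JL^3)\big)\ \text{ for fixed }q,\qquad
O\big(BL^3(qnL+nJL^2)\big)\ \text{ for arbitrary }q.
\]
For $(a)$ and $(c)$, take $B:=L^d$ for a constant integer $d\ge3$.
Then $J\le L^{d+O(1)}\eps^{-1/2-O(1/d)}$.
Choose $d$ so that the term $O(1/d)$ is at most $\gamma/2$.
Every fixed power of $L$ is $O(\eps^{-\gamma/2})$, so both bounds follow.
For $(b)$, take $B:=2^{\lceil\sqrt{L\log L}\rceil}$, which gives $J\le\eps^{-1/2}2^{O(\sqrt{L\log L})}$.
Both choices satisfy $L^3\le B\le2^L$ when $\eps$ is small enough.
\end{proof}

\subsection{Algorithm for \texorpdfstring{\BayesDtv}{DtvBayesNet} Where the Treewidth Is Small}
\label{sec:bayes}

Lemma~\ref{lem:quadrature} does not assume independence.
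It applies whenever we can evaluate $\varphi_Z$.

\begin{theorem}
\label{thm:bayes}
Fix $\gamma>0$.
Let $P$ and $Q$ be Bayes nets over $[q]^n$, possibly on different graphs, and let $\Delta:=\dtv(P,Q)$.
Suppose that we are given a tree decomposition of the union of their moral graphs, with width $w$ and $O(n)$ bags.
Put $T:=n(w+1)q^{w+1}$.
Then one can decide whether $\Delta=0$ in deterministic time $O(T)$.
If $\Delta>0$ and $0<\eps\le1/4$, one can compute a $(1+\eps)$-relative approximation of $\Delta$ in deterministic time
\[
O\Big(T\,\eps^{-1/2-\gamma}\log^c\frac1{\eps\Delta}\Big),
\]
where $c$ depends only on $\gamma$.
\end{theorem}

\begin{proof}
Define
\[
\psi(t):=\sum_{x\in[q]^n}P(x)^{(1+\iu t)/2}\,Q(x)^{(1-\iu t)/2},
\]
where powers of $0$ are $0$.
In the notation of Lemma~\ref{lem:identity}, $\psi(0)=\rho$, and $\psi(t)=\rho\,\varphi_Z(t)$ if $\rho>0$.
Each summand is a product of $2n$ factors, one for each conditional probability table.
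The variables of a table form a clique of a moral graph, so they lie in a common bag.
Summing out the variables from the leaves of the decomposition to its root~\cite{Dec99} therefore computes $\psi(t)$ in time $O(T)$.

First compute $\rho$.
By Lemma~\ref{lem:identity}, $\Delta=0$ if and only if $\rho=1$, and $\Delta=1$ if $\rho=0$.
In the remaining case, let $L$ be the least integer that satisfies $2^{-L}\le\eps(1-\rho)$ and exceeds a large constant depending on $\gamma$.
Since $\Delta^2/2\le1-\rho\le\Delta$, we have $\delta\le\eps\Delta$ and $L=O(\log\frac1{\eps\Delta})$.

Apply Lemma~\ref{lem:quadrature} to $Z$, with $B=L^d$ as in the proof of Theorem~\ref{thm:main}.
Answer each query by evaluating $\psi(t)/\rho$ at each of its points.
If the result is $v$, return $1-\rho v$.
The error is $O(\eps\rho\,\E|Z|+\delta)=O(\eps\Delta)$.
The time is $O(BL^3JT)$, which is within the stated bound.
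\end{proof}

For fixed $q$ and $w=O(\log n)$, this algorithm is also an FPTAS on a Turing machine.
Let $H$ be the product of all denominators in the input.
Then $\Delta$ and $\rho$ are each either $0$ or at least $1/H$, and $1-\rho$ is either $0$ or at least $1/(2H^2)$.
So $L=O(\log(H/\eps))$.
Moreover, $O(\log(H/\eps))$ bits of $\rho$ suffice for the two initial tests, for choosing $L$ up to an additive constant, and for the output.
Changing every entry of the $2n$ factors by at most $\eta\le1$ changes $\psi(t)$ by at most $(4q)^n\eta$.
Queries can thus be answered by rounding these entries to polynomially many bits and then using exact arithmetic.
The other numerical steps are the weighted sums of Claim~\ref{clm:compute}, which are needed only within $\delta^{O(1)}$.

\section{Conclusion}
\label{sec:conclusion}

The TV distance between product distributions over $\bool^n$ can be approximated deterministically in time $(n+\eps^{-1/2})\cdot\eps^{-o(1)}$ (Theorem~\ref{thm:main}).
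The main tool is an adaptive quadrature rule that uses only the characteristic function of the log-likelihood ratio, and it applies to Bayes nets of small treewidth as well (Theorem~\ref{thm:bayes}).
Exact computation remains hard when one distribution is uniform (Theorem~\ref{thm:hardness}).

We leave the following questions open.
\begin{enumerate}
\item
What is the best exponent of $1/\eps$?
We have an upper bound of $1/2+o(1)$, and only an unspecified positive lower bound under ETH.
\item
Can time close to $qn+\eps^{-1/2}$ be achieved when the alphabet size $q$ is part of the input?
\item
Can the factor $\eps^{-o(1)}$ be replaced by a polylogarithmic one?
\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lem:nufft}}
\label{sec:appendix}

The method is the Taylor expansion of~\cite{AD96}.
We include the proof because we need an error bound in terms of $\sum_a|c_a|x_a^2$, with no dependence on the number of terms.

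\begin{proof}[Proof of Lemma~\ref{lem:nufft}]
Let $G$ be the power of two in $[4J,8J)$.
Let $k_a$ be an integer nearest to $G\theta x_a/(2\pi)$, and write $\theta x_a=2\pi k_a/G+\xi_a$.
Then $|\xi_a|\le\pi/G$.
Also $|\xi_a|\le|\theta x_a|$, because $0$ is a candidate for $k_a$.
Since $t_J$ and $t_{-J}$ lie in $[-T,T]$, we have $J|\theta|\le T$.
Hence the number that we rounded has magnitude at most $2T|x_a|$, and
\[
|j\xi_a|\le\min(1,T|x_a|)\qquad\text{for all }|j|\le J.
\]

In the expression
\[
f(t_j)=\sum_ac_ae^{\iu t_0x_a}\,e^{2\pi\iu jk_a/G}\,e^{\iu j\xi_a},
\]
replace $e^{\iu j\xi_a}$ by the first $D$ terms of its Taylor series.
As $j\xi_a$ is real and $D\ge2$, the remainder has modulus at most $|j\xi_a|^D/D!\le T^2x_a^2/D!$.
This gives the stated error bound.
The resulting estimate is
\[
\sum_{d=0}^{D-1}\frac{(\iu j)^d}{d!}\sum_{k=0}^{G-1}e^{2\pi\iu jk/G}
\sum_{a:\;k_a\equiv k\ (\mathrm{mod}\ G)}c_ae^{\iu t_0x_a}\xi_a^d .
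\]
The innermost sums, for all $d$ and $k$, take time $O(D(N+G))$.
For each $d$, one fast Fourier transform of length $G$ gives the middle sums for all $j$ in time $O(G\log G)$.
The outer sums take time $O(DJ)$.
\end{proof}

\end{document}
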